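# A short proof of global regularity and decay for one-dimensional compressible flow with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü, Wang and Wu proved that the one-dimensional barotropic Navier–Stokes equations with general viscosity, a large force and initial vacuum have a unique global strong solution, with bounded density and decaying velocity. We give a simpler, self-contained proof. A contraction constructs the solution directly in the presence of vacuum. Once the density is bounded, a single differential inequality for the acceleration gives global existence and decay. The same tools give their theorems on exponential convergence and classical regularity.

## 1. Results

On $0<x<1$ we consider
$$
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2)_x+P_x=(\mu(\rho)u_x)_x+\rho f,\\
u|_{x=0,1}=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
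\end{gathered}\tag{1}
$$
where $P=P(\rho)=\rho^\gamma$ and $\gamma>1$. We always assume
$$
\mu\in C^1[0,\infty),\quad \mu\ge\bar\mu>0,\quad f=f(x)\in H^1,\quad 0\le\rho_0\in H^1,\quad \int\rho_0=1,\quad u_0\in H^1_0 .
$$
Any positive mass and any pressure $A\rho^\gamma$ reduce to this case by rescaling. Put $P_0=\rho_0^\gamma$ and $F(x)=\int_0^xf$.

Unmarked integrals and the norms $\|\cdot\|_p$ are over $(0,1)$. We abbreviate $L^p(0,T;H^k)$, $H^1(0,T;H^k)$ and $C([0,T];H^k)$ to $L^pH^k$, $H^1H^k$ and $CH^k$, and similarly for other spaces.

A *strong solution* on $[0,T]$ is a solution of (1) with
$$
\rho\in CH^1\cap H^1L^2,\quad u\in L^\infty H^1_0\cap L^2H^2,\quad \sqrt t\,u\in L^\infty H^2,\quad \sqrt t\,u_t\in L^2H^1_0. \tag{2}
$$
The momentum equation then gives $\rho u\in H^1L^2$, so the initial condition makes sense.

**Theorem 1 (main theorem).** *Problem (1) has a unique solution that is strong on every $[0,T]$. It satisfies*
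$$
\sup_{t\ge0}\|\rho(t)\|_\infty<\infty,\qquad \lim_{t\to\infty}\|u(t)\|_{W^{1,p}}=0\quad(1\le p<\infty).
$$

The positive solutions of $P(\rho_s)_x=\rho_sf$ are
$$
\rho_s=\big(\kappa+(1-\gamma^{-1})(F-\min F)\big)^{1/(\gamma-1)},\qquad \kappa>0 .
$$
Their mass increases continuously to infinity with $\kappa$. So exactly one of them has mass $1$, provided that
$$
\int\big((1-\gamma^{-1})(F-\min F)\big)^{1/(\gamma-1)}<1. \tag{3}
$$

**Theorem 2.** *Assume (3). There are $C,\alpha>0$ such that*
$$
\|\rho(t)-\rho_s\|_p+\|u(t)\|_{W^{1,p}}\le Ce^{-\alpha t/p}\qquad(t\ge1,\ 1\le p<\infty). \tag{4}
$$
*If $\rho_0$ vanishes at some point, then $\|\rho_x(t)\|_p\ge c\,e^{\alpha(1-1/p)t}$ for some $c>0$, all $1<p<\infty$ and all large $t$.*

**Theorem 3.** *Assume that $\mu\in C^2[0,\infty)$, that $\rho_0,P_0,u_0\in H^2$, and that $(\mu(\rho_0)u_0'-P_0)'=\sqrt{\rho_0}\,g$ with $g\in L^2$. Then the solution of Theorem 1 is classical, and for every $T$,*
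$$
\begin{gathered}
\rho,P\in CH^2,\qquad u\in CH^2\cap L^2H^3,\qquad u_t\in L^2H^1_0,\\
\sqrt t\,u\in L^\infty H^3,\qquad \sqrt t\,u_t\in L^\infty H^1\cap L^2H^2,\qquad \sqrt{t\rho}\,u_{tt}\in L^2L^2 .
\end{gathered}
$$

Positive constants $C,c$ depend only on $\gamma$, $\mu$ and upper bounds for $\|f\|_{H^1}$, $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$, unless stated otherwise. The constants in Theorem 2 and §5 also depend on $\min\rho_s$. This dependence is present in the proof in [1], though not listed in the statement there. A remark in §5 shows that it is unavoidable.

### Previous work

Straškraba and Zlotnik [2] treated the large-time behavior for positive initial density. Ding, Wen and Zhu [3] obtained global classical solutions with vacuum when $\mu\le C(1+P)$.

Theorems 1, 2 and 3 are Theorems 1.1, 1.3 and 1.2 of Lü, Wang and Wu [1], where the growth of $\rho_x$ is stated without a rate. Theirs is the only proof I know in this generality. Later work treats related problems:

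- Gong, Li, Liu and Zhang [4] proved local well-posedness with vacuum and no compatibility condition.
- Tan, Wang and Zhang [5] treated rough data in one dimension, with no force, bounded viscosity and an additional boundary condition on the stress.
- Li, Lu and Shang [6] proved exponential relaxation to a constant state, and exponential growth of $\rho_x$, for a heat-conducting model at high temperature.
- Song and Xiong [7] proved exponential decay of three-dimensional weak solutions under large forces. Like [1], they first use compactness to reach a small neighborhood of equilibrium.

### What is new

The contribution is the proof, which simplifies [1] in four ways.

1. **One global velocity estimate replaces two.** The proof in [1] uses both of Hoff's estimates [8], the first being needed to close the second. By Rolle's theorem $u_x$ has a zero at each time, and this makes the second estimate close by itself. See (14)–(15).
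2. **The nonlinear problem is never regularized.** The proof in [1] imports a local theory for smooth positive data, passes to vacuum by compactness, and imports uniqueness. Here one contraction gives both existence and uniqueness for the actual data.
3. **Exponential decay needs no compactness or smallness.** Gronwall's inequality in the *space* variable bounds $\rho-\rho_s$ by the dissipation at each instant. This replaces the preliminary convergence proof, the special test function and the exponentially weighted estimates of [1].
4. **Classical regularity needs no further energy estimate.** It follows by applying the linear lemma of §2 again.

Several ingredients are known. Flow-map coordinates were used for one-dimensional vacuum problems by J. Li [9], and for a contraction argument by Danchin [10]. Our density bound is the argument of [1], with the last-crossing argument behind Zlotnik's lemma [11] written out. Inequality (14) appears in [5], where it comes from the extra boundary condition. For a constant equilibrium, [6] also combines an instantaneous density estimate with the differentiated energy.

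We use none of the results of these papers. The tools are elementary ODE theory, Banach's fixed point theorem and standard facts about Sobolev spaces.

## 2. A linear equation

Let $0\le\rho_0\in L^\infty$. Let $a(y,t)$ be bounded above and below by positive constants, and let $b\in L^2L^2$. Suppose that $w\in L^2H^1_0$ solves
$$
(\rho_0w)_t=(aw_y-b)_y \tag{5}
$$
in distributions. Then $\sqrt{\rho_0}\,w\in CL^2$, and $\int\rho_0w^2$ is absolutely continuous with derivative $-2\int(aw_y-b)w_y$.

To verify this standard fact, reflect $w$ evenly and $aw_y-b$ oddly at $t=0,T$, and mollify in time. The identity holds for the mollified functions $w_\varepsilon$ and for their differences. Hence $\sqrt{\rho_0}\,w_\varepsilon$ is Cauchy in $CL^2$, and the identity passes to the limit.

Young's inequality now gives
$$
\frac d{dt}\int\rho_0w^2+\int aw_y^2\le\int\frac{b^2}a. \tag{6}
$$

**Lemma 4.** *Suppose that $a\ge1/N$, and that $T$, $\sup\rho_0$, $\sup a$, $\|a_t\|_{L^2L^\infty}$, $\|b\|_{L^\infty L^2}$ and $\|b_t\|_{L^2L^2}$ are at most $N$. For each $w_0\in H^1_0$, equation (5) has a unique solution $w\in L^2H^1_0$ with $(\rho_0w)(0)=\rho_0w_0$. It satisfies*
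$$
\|w_y\|_{L^\infty L^2}+\|\sqrt{\rho_0}\,w_t\|_{L^2L^2}+\|\sqrt{t\rho_0}\,w_t\|_{L^\infty L^2}+\|\sqrt t\,w_{ty}\|_{L^2L^2}\le C_N(1+\|w_0'\|_2).
$$
*If $(a(0)w_0'-b(0))_y=\sqrt{\rho_0}\,g_0$ with $g_0\in L^2$, then also $w_t\in L^2H^1_0$.*

*Proof.* Uniqueness follows from (6). For existence, take increasing finite-dimensional spaces $V_n\subset H^1_0$ that contain $w_0$ and have dense union. With $\rho_n=\rho_0+1/n$, solve the linear ODE
$$
\int\rho_nw_t\phi+\int(aw_y-b)\phi_y=0\quad(\phi\in V_n),\qquad w(t)\in V_n,\quad w(0)=w_0 .
$$
The choice $\phi=w_t$ gives
$$
\int\rho_nw_t^2+\frac d{dt}\int\big(\tfrac12aw_y^2-bw_y\big)=\int\big(\tfrac12a_tw_y^2-b_tw_y\big)\le(\|a_t\|_\infty+\|b_t\|_2)(1+\|w_y\|_2^2).
$$
Gronwall's inequality bounds the first two norms, with $\rho_n$ in place of $\rho_0$. Differentiating the ODE in time and taking $\phi=w_t$ gives, as in (6),
$$
\frac d{dt}\int\rho_nw_t^2+\frac1N\|w_{ty}\|_2^2\le N\|b_t-a_tw_y\|_2^2 .
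$$
The right side is already bounded in $L^1(0,T)$. Multiplying by $t$ and integrating bounds the other two norms.

Under the last hypothesis, the ODE at $t=0$ gives $\int\rho_nw_t(0)^2=\int\sqrt{\rho_0}\,g_0w_t(0)$. Hence $\int\rho_nw_t(0)^2\le\|g_0\|_2^2$, and the factor $t$ is not needed.

Finally let $n\to\infty$ along a weakly convergent subsequence. The linear equation and the bounds pass to the limit. So does the initial condition, because $\sqrt{\rho_0}\,w$ is bounded in $H^1L^2$. ∎

## 3. Local existence and uniqueness

Write $\dot\phi=\phi_t+u\phi_x$ and $G=\mu(\rho)u_x-P$. The equations become
$$
\dot\rho=-\rho u_x,\qquad G_x=\rho(\dot u-f). \tag{7}
$$
A strong solution has $u\in L^2(0,T;C^1[0,1])$, so $u$ has a flow $X(y,t)$. Put $v=u\circ X$ and $J=X_y$. Since $J=\exp\int_0^tu_x\circ X$ is bounded above and below, the map $(y,t)\mapsto(X,t)$ is bi-Lipschitz.

In the coordinates $(y,t)$, the dot becomes $\partial_t$, while $\partial_x=J^{-1}\partial_y$ and $dx=J\,dy$. The continuity equation says that $\rho\circ X=\rho_0/J$. The momentum equation says that
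$$
(\rho_0v)_t=(av_y-b)_y,\qquad(\rho_0v)(0)=\rho_0u_0, \tag{8}
$$
where
$$
X=y+\int_0^tv,\qquad J=X_y,\qquad a=\frac{\mu(\rho_0/J)}J,\qquad b=P_0J^{-\gamma}-\int_0^y\rho_0f(X). \tag{9}
$$

**Proposition 5.** *A strong solution exists on an interval $[0,T_0]$ with $c\le T_0\le1/4$, and there $t\int\rho\dot u^2\,dx\le C$. Strong solutions are unique on every interval.*

*Proof.* For $T\le1/4$ let
$$
\mathcal B=\{v\in L^2H^1_0:\ \|v_y\|_{L^2L^\infty}\le1\}.
$$
This is a closed subset of $L^2H^1_0$. For $v\in\mathcal B$ define $X,J,a,b$ by (9). Then $\frac12\le J\le\frac32$, and $X(\cdot,t)$ maps $[0,1]$ onto itself.

For any two such maps $X,\tilde X$ of $[0,1]$, a change of variables gives
$$
\int|f(X)-f(\tilde X)|\le\|X-\tilde X\|_\infty\int_0^1\!\!\int|f'(sX+(1-s)\tilde X)|\,dy\,ds\le2\|f'\|_1\|J-\tilde J\|_2 .
$$
Therefore, pointwise,
$$
|a-\tilde a|+|b-\tilde b|\le C\big(|J-\tilde J|+\|J-\tilde J\|_2\big). \tag{10}
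$$
Applied to $X$ at two different times, this gives $|a_t|+|b_t|\le C\|v_y\|_\infty$. So Lemma 4 applies, with $N$ independent of $v$ and $T$. Let $w=\Phi(v)$ be its solution with $w_0=u_0$.

*The map $\Phi$ preserves $\mathcal B$.* The function $S=aw_y-b$ is bounded in $L^\infty L^2$, and $S_y=\rho_0w_t$ is bounded in $L^2L^2$. Since $\|S\|_\infty^2\le\|S\|_2^2+2\|S\|_2\|S_y\|_2$, we get
$$
\int_0^T\|w_y\|_\infty^2\,dt\le C\sqrt T\le1
$$
for small $T$.

*The map $\Phi$ is a contraction.* The difference $w-\tilde w$ solves (5) with zero initial value and with $b-\tilde b-(a-\tilde a)\tilde w_y$ in place of $b$. By (6), (10) and $\tilde w\in\mathcal B$,
$$
\|w_y-\tilde w_y\|_{L^2L^2}\le C\|J-\tilde J\|_{L^\infty L^2}\le C\sqrt T\,\|v_y-\tilde v_y\|_{L^2L^2}.
$$
Thus there is $T_0\ge c$ such that (8) has exactly one solution $v\in\mathcal B$ for each $T\le T_0$. It satisfies the bounds of Lemma 4, including $t\int\rho_0v_t^2\le C$.

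*Regularity.* In these coordinates $G=av_y-P_0J^{-\gamma}$, so
$$
G_y=\rho_0(v_t-f(X)),\qquad J_t=v_y=\frac{J\,(G+P_0J^{-\gamma})}{\mu(\rho_0/J)}. \tag{11}
$$
The first identity gives $G\in L^2H^1$ and $\sqrt t\,G\in L^\infty H^1$. The second is an ODE for $J(y,\cdot)$ with initial value $1$. Its right side is $C^1$ in $(J,\rho_0,P_0)$ and affine in $G$. Compare two labels $y_1<y_2$ and apply Gronwall's inequality, with the integrable coefficient $C(1+\|G\|_\infty)$. This gives
$$
|J(y_2,t)-J(y_1,t)|\le C\int_{y_1}^{y_2}\Big(|\rho_0'|+|P_0'|+\int_0^T|G_y|\,ds\Big)dy .
$$
Hence $J\in L^\infty H^1$. Now (11) gives $v\in L^2H^2$, $\sqrt t\,v\in L^\infty H^2$ and $J\in H^1H^1$.

Set $\rho=(\rho_0/J)\circ X^{-1}$ and $u=v\circ X^{-1}$. Composition with $X(\cdot,t)^{-1}$ is uniformly bounded on $L^2$. It is also strongly continuous in $t$, as one checks on continuous functions. The chain rule, with $\rho_t=-(\rho u)_x$ and $u_t=\dot u-uu_x$, gives (1) and (2).

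*Uniqueness.* The Lagrangian velocities of two strong solutions solve (8) and lie in $\mathcal B$ for small $T$. So the solutions agree for a short time. Both are continuous in $H^1$ for $t>0$, so we can repeat the argument at the last time up to which they agree. ∎

## 4. Proof of Theorem 1

Let $[0,T^*)$ be the maximal interval of existence. The time derivatives below are justified by the chain rule in the coordinates $(y,t)$, which gives $\frac d{dt}\int\phi\,dx=\int(\dot\phi+\phi u_x)\,dx$. In particular $\int\rho\,dx=1$. Writing $\dot u_x=(\dot u)_x$, put
$$
D=\int u_x^2\,dx,\qquad Y=\int\rho\dot u^2\,dx,\qquad Z=\int\dot u_x^2\,dx .
$$
Multiplying the momentum equation by $u$ shows that the energy
$$
E=\int\Big(\frac12\rho u^2+\frac P{\gamma-1}-\rho F\Big)dx
$$
satisfies $E'=-\int\mu u_x^2\le-\bar\mu D$. Hence
$$
\int(\rho u^2+P)\,dx\le C,\qquad\int_0^{T^*}D\,dt\le C. \tag{12}
$$

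### Step 1. The density is bounded

Define
$$
\theta(r)=\int_2^r\frac{\mu(s)}s\,ds,\qquad h(r)=r\int_2^r\frac{\mu(s)}{s^2}\,ds,\qquad h(0)=-\mu(0).
$$
Since $rh'-h=\mu$, we have $\frac d{dt}\int h(\rho)=-\int\mu u_x$. Vacuum particles remain vacuum, and the value of $h(0)$ makes the computation valid for them too.

On $[0,2]$ we have $-C\le h\le0$, and for $r\ge2$ we have $0\le h(r)\le\frac12r\theta(r)$. So if $M\ge2$ and $\rho\le M$, then
$$
-C\le\int h(\rho)\le\tfrac12\theta(M).
$$

Let $\xi(t)$ be a particle path with density $r(t)=\rho(\xi(t),t)>0$. Put $\varphi=x-\mathbf 1_{\{x>\xi(t)\}}$, so that $|\varphi|\le1$ and $\dot\varphi=u$. Integration by parts and (7) give
$$
G(\xi)=\int G+\int G_x\varphi=\int(\mu u_x-P)+\int\rho(\dot u-f)\varphi .
$$
Since $\frac d{dt}\theta(r)=-G(\xi)-r^\gamma$, it follows that
$$
\frac d{dt}\Big[\theta(r)+\int\rho u\varphi-\int h(\rho)\Big]=-r^\gamma+\int(P+\rho u^2+\rho f\varphi). \tag{13}
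$$
By (12), $|\int\rho u\varphi|\le C$, and the last integral in (13) is at most a constant $C_0$.

Let $K=\max\{2,\|\rho_0\|_\infty,C_0^{1/\gamma}\}$. For $T<T^*$, let $M$ be the maximum of $\rho$ on $[0,1]\times[0,T]$. Suppose $M>K$. Choose a path and a time $t_2$ with $r(t_2)=M$, and let $t_1$ be the last earlier time with $r(t_1)=K$. The right side of (13) is nonpositive on $[t_1,t_2]$, so
$$
\theta(M)\le\theta(K)+C+\tfrac12\theta(M).
$$
As $\theta(M)\ge\bar\mu\log(M/2)$, we conclude that $\rho\le C$ on $[0,T^*)$.

### Step 2. The acceleration inequality

For almost every $t$, the function $u(\cdot,t)$ is $C^1$ and vanishes at both ends. By Rolle's theorem $u_x$ has a zero, and at that point $|G|=P\le C$. By (7), $\|G_x\|_1\le\sqrt Y+C$. Therefore
$$
\|u_x\|_\infty\le C(1+\sqrt Y). \tag{14}
$$

Differentiate (8) in time. The acceleration $z=v_t$ solves $(\rho_0z)_t=(az_y-R)_y$, where
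$$
R=b_t-a_tv_y=(\mu+\rho\mu')u_x^2-\gamma Pu_x-\int_0^x\rho uf'
$$
with the last expression evaluated at $x=X(y,t)$. Since $\|u\|_\infty^2\le D$, we have $\int R^2dx\le C(1+\|u_x\|_\infty^2)D$.

By (2), $z\in L^2(s,T;H^1_0)$ for $0<s<T<T^*$, so (6) applies to $z$. In the variable $x$ it reads $Y'+\int\mu\dot u_x^2\,dx\le\int R^2/\mu\,dx$. With (14), this gives
$$
\boxed{\,Y'+\bar\mu Z\le CD\,(1+Y).\,} \tag{15}
$$

### Step 3. Conclusion

Let $\tau=T_0/2$. Proposition 5 gives $Y(\tau)\le C$, and $D$ is integrable by (12). Gronwall's inequality in (15), followed by (14), gives
$$
Y+\|u_x\|_\infty\le C\quad\text{on }[\tau,T^*),\qquad\int_\tau^{T^*}Z\,dt\le C. \tag{16}
$$
So Proposition 5 can be restarted at any time in $[\tau,T^*)$ with a fixed lifespan. By uniqueness the new solution agrees with the old one where both are defined. Hence $T^*=\infty$.

For $t\ge\tau$,
$$
|D'|=\Big|\int(2u_x\dot u_x-u_x^3)\Big|\le CD+Z. \tag{17}
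$$
Thus $D$ and $D'$ are both integrable on $(\tau,\infty)$, and so $D\to0$. By (16) and interpolation,
$$
\|u\|_{W^{1,p}}\le CD^{1/\max\{p,2\}}\to0 .
$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Put $q=\rho-\rho_s$, so that $\int q=0$. We first show that, for almost every $t$,
$$
\|q\|_2^2\le C(D+Y). \tag{18}
$$
Write $P(\rho)-P(\rho_s)=kq$, where $k=\int_0^1P'(\rho_s+\sigma q)\,d\sigma$. Since $0\le\rho\le C$ and $c\le\rho_s\le C$, we have $c\le k\le C$. The function $\zeta=-G-P(\rho_s)$ lies in $H^1$, and by (7),
$$
q=\frac{\zeta+\mu u_x}k,\qquad\zeta_x=fq-\rho\dot u .
$$
The first identity and $\int q=0$ give $|\int\zeta/k|\le C\sqrt D$. By the mean value theorem for integrals, $|\zeta|\le C\sqrt D$ at some point. The two identities together give
$$
|\zeta_x|\le C|\zeta|+C|u_x|+\rho|\dot u| .
$$
Gronwall's inequality in $x$, starting from that point, yields $\|\zeta\|_\infty\le C(\sqrt D+\sqrt Y)$. This proves (18).

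Let $\mathcal E$ be $E$ minus the energy of $(\rho_s,0)$. Since $P'(\rho_s)/(\gamma-1)-F$ is constant and $\int q=0$,
$$
\mathcal E=\int\Big(\frac12\rho u^2+\frac{P(\rho)-P(\rho_s)-P'(\rho_s)q}{\gamma-1}\Big).
$$
The second term of the integrand lies between $cq^2$ and $Cq^2$. So (18) gives $c\|q\|_2^2\le\mathcal E\le C(D+Y)$. Also $Y\le\|\dot u\|_\infty^2\le Z$, because $\dot u\in H^1_0$.

Set $L=\Lambda\mathcal E+Y+\frac{\bar\mu}2D$, with $\Lambda$ a large constant. By $\mathcal E'\le-\bar\mu D$ and (15)–(17),
$$
L'\le-D-\tfrac{\bar\mu}2Z\le-2\alpha L\qquad(t\ge\tau)
$$
for some $\alpha>0$. Hence $\|q\|_2^2+D\le Ce^{-2\alpha t}$. Since $q$ and $u_x$ are uniformly bounded for $t\ge\tau$, interpolation gives (4).

Now suppose $\rho_0(y_0)=0$. Then $\rho$ vanishes at $X(y_0,t)$ for all $t$. Let $\rho_*=\min\rho_s$. By (4) with $p=1$, the set where $\rho<\rho_*/2$ has measure at most $Ce^{-\alpha t}$. So for large $t$, the density rises from $0$ to $\rho_*/2$ within a distance $Ce^{-\alpha t}$. Hölder's inequality gives
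$$
\rho_*/2\le\|\rho_x\|_p\,(Ce^{-\alpha t})^{1-1/p},
$$
which is the last assertion. ∎

**Remark (the constants must depend on $\min\rho_s$).** Take $\gamma=2$, $\mu=1$, $\rho_0=1$, $u_0=0$ and $f=\lambda\in(0,4)$. Then $\rho_s=1+\frac\lambda2(x-\frac12)$. Suppose that (4) held uniformly in $\lambda$.

Since $\int(P(\rho_s)+\rho_sf\varphi)=P(\rho_s(\xi))\ge0$, identity (13) gives $(\log r+\beta)'\ge-r^2$. Here $\beta=\int\rho u\varphi+C\int_0^t\|q\|_1$ would be uniformly bounded. Thus $((re^\beta)^{-2})'\le C$, and $\rho\ge c(1+t)^{-1/2}$ uniformly in $\lambda$. As $\lambda\uparrow4$ we have $\rho_s\to2x$, so (4) would give
$$
Ce^{-\alpha t}\ge\int\big(c(1+t)^{-1/2}-2x\big)_+dx=\frac{c^2}{4(1+t)}
$$
for all large $t$. This is impossible.

## 6. Proof of Theorem 3

Fix $T$ and use the coordinates $(y,t)$ on $[0,T]$. Constants may now depend on $T$ and on all the data. By (2) and $J=\exp\int_0^tu_x\circ X$, we have $J\in H^1H^1$ and $c\le J\le C$. Also $f(X)\in L^\infty H^1\cap H^1L^2$, and $a,b$ satisfy the hypotheses of Lemma 4.

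**Unweighted regularity.** The compatibility condition says that
$$
(a(0)u_0'-b(0))_y=\sqrt{\rho_0}\,(g+\sqrt{\rho_0}f).
$$
So Lemma 4 gives $z=v_t\in L^2H^1_0$, and (11) gives $G\in L^2H^2$.

The right side of the ODE in (11) is now $C^2$ in $(J,\rho_0,P_0)$, and it is affine in $G$. Differentiate the ODE in $y$. Since $\rho_0',P_0'\in H^1$ and $H^1$ is a Banach algebra, we obtain
$$
J_{yt}=AJ_y+B,\qquad J_y(0)=0,\qquad\text{with }A,B\in L^2H^1 .
$$
Hence $J_y=\int_0^t\exp(\int_s^tA)\,B(s)\,ds$ belongs to $H^1H^1$. Consequently
$$
J\in H^1H^2,\qquad \rho_0/J,\ P_0J^{-\gamma}\in CH^2,\qquad v\in L^2H^3\cap H^1H^1\subset CH^2 .
$$

**Weighted regularity.** Recall that $(\rho_0z)_t=(az_y-R)_y$. Put $m=\rho_0v/J\in H^1H^1$. Integrating the force term in $R$ by parts gives, with $\rho=\rho_0/J$,
$$
R=\big(\mu(\rho)+\rho\mu'(\rho)\big)\frac{v_y^2}{J^2}-\gamma P_0J^{-\gamma-1}v_y-mf(X)+\int_0^ym_yf(X).
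$$
The space $H^1L^2\cap L^\infty H^1$ is stable under products and $C^1$ functions, and it contains $\rho_0,P_0,J,v_y,m$ and $f(X)$. It also contains the last integral, because $m_yf(X)\in H^1L^1\cap L^\infty L^2$. So it contains $R$.

For almost every $s$, we may therefore apply Lemma 4 on $(s,T)$, with $b=R$ and initial value $z(s)\in H^1_0$. By uniqueness the solution is $z$. Thus
$$
H(s):=\|z_y\|_{L^\infty(s,T;L^2)}^2+\int_s^T\|\sqrt{\rho_0}\,z_t\|_2^2\,dt\le C(1+\|z_y(s)\|_2^2),
$$
and $z_t\in L^2(s,T;H^1_0)$ for every $s>0$. The function $H$ is nonincreasing and integrable, so $sH(s)\le\int_0^TH<\infty$. This bound and Fubini's theorem give
$$
\sqrt t\,z\in L^\infty H^1,\qquad\sqrt{t\rho_0}\,z_t\in L^2L^2 .
$$
Now (11) gives $\sqrt t\,G\in L^\infty H^2$ and then $\sqrt t\,v\in L^\infty H^3$. Likewise, $(az_y-R)_y=\rho_0z_t$ gives $\sqrt t\,z\in L^2H^2$.

**Return to the variable $x$.** Since $X\in CH^3$ and $J\ge c$, these spatial regularity properties transfer to $\rho,P,u$ and $\dot u$ as in §3. The assertions about time derivatives follow from
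$$
u_t=\dot u-uu_x,\qquad u_{tt}=z_t\circ X^{-1}-u\dot u_x-u_tu_x-uu_{xt}.
$$
Indeed, $uu_x\in L^\infty H^1_0\cap L^2H^2$, and the last three terms of $u_{tt}$ lie in $L^2L^2$.

Finally, $\rho_x,P_x,u_x$ and $\rho_t$ are continuous, because $\rho,P,u\in CH^2$. For $t>0$, the function $u_{xx}$ is continuous by interpolation with the $H^3$ bound, and $u_t$ is continuous because $z\in H^1(s,T;H^1_0)$ for all $s>0$. So the solution is classical. ∎
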